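\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist{nolistsep}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\MH}{\vec{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\zf}{\mathfrak{z}}

\begin{document}

{\large \bfseries Monotone Hurwitz numbers and Hall's marriage condition}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\emph{Abstract.} Hurwitz numbers count tuples of permutations that act transitively and have a product of prescribed cycle type. We show that, for monotone Hurwitz numbers, these two constraints can be exchanged for the condition in Hall's marriage theorem. This yields a closed formula for every genus and every pair of ramification profiles, and in particular for all monotone orbifold Hurwitz numbers. It is one case of an expansion, over hypergraphs, of the logarithm of an arbitrary hypergeometric tau function. The same expansion expresses the connected stationary Gromov--Witten theory of the projective line relative to two points through probabilities in a random network. It also gives inequalities and uniform asymptotics for the coefficients of the HCIZ free energy at finite $N$.

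\medskip
\hrule

\setlength{\parskip}{0pt}
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction} \label{sec:intro}

A double Hurwitz number enumerates connected branched covers of $\mathbb{CP}^1$ with prescribed profiles over $0$ and $\infty$. Throughout the paper, these profiles are tuples $\mmu = (\mu_1, \ldots, \mu_n)$ and $\nnu = (\nu_1, \ldots, \nu_k)$ of positive integers with the same sum $d$. Different rules for the remaining branching give different Hurwitz theories. Our main example is the monotone theory of Goulden, Guay-Paquet and Novak~\cite{GGN}. A sequence of transpositions $(r_1~s_1), \ldots, (r_m~s_m)$, written with $r_i < s_i$, is \emph{monotone} if $s_1 \leq \cdots \leq s_m$.

\begin{definition}
Let $m = 2g-2+n+k$. The \emph{monotone double Hurwitz number} $\MH_g(\mmu; \nnu)$ is obtained by counting, with weight $\frac{1}{d!}$, the tuples $(\sigma_0, \sigma_1, \ldots, \sigma_m)$ in $S_d$ for which
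\begin{itemize}
\item $\sigma_1, \ldots, \sigma_m$ are transpositions and form a monotone sequence;
\item $\sigma_0$ has labelled cycles of lengths $\nu_1, \ldots, \nu_k$;
\item $\sigma_0 \sigma_1 \cdots \sigma_m$ has labelled cycles of lengths $\mu_1, \ldots, \mu_n$; and
\item the group $\langle \sigma_0, \ldots, \sigma_m \rangle$ is transitive.
\end{itemize}
\end{definition}

Taking $\nnu = (a, \ldots, a)$ and dividing by $k!$ gives the monotone orbifold Hurwitz numbers of Do and Karev~\cite{DK}. They found a cut-and-join recursion and a quantum curve, and they conjectured quasi-polynomiality and topological recursion. Both conjectures are now theorems~\cite{KLS, KPS}, and topological recursion is known for large families of weighted Hurwitz numbers~\cite{ACEH, BDKS2}.

The quantum curve of~\cite{DK} rests on a simplification. If one forgets both $\mmu$ and transitivity, then there is no need to multiply the permutations, and all genera can be summed at once. We prove that such a simplification exists without forgetting anything. The connected numbers themselves are determined by counts of monotone sequences whose product is unconstrained. These sequences live in $S_{2d}$, and the profiles enter only through the following form of Hall's condition~\cite{Hall}.

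\begin{definition} \label{def:feasible}
Divide $\{1, \ldots, d\}$ into blocks of sizes $\nu_1, \ldots, \nu_k$, called \emph{sinks}. Divide $A = \{d+1, \ldots, 2d\}$ into blocks of sizes $\mu_1, \ldots, \mu_n$, called \emph{sources}, and declare one source to be the \emph{root}. A \emph{hypergraph} is a collection of subsets of $\{1, \ldots, 2d\}$. A source and a sink are \emph{adjacent} if some member of the hypergraph meets both. The hypergraph is \emph{feasible} if, for every non-empty set $J$ of sinks,
\begin{itemize}
\item the total size of the sources adjacent to a sink in $J$ is at least the total size of $J$; and
\item this inequality is strict unless the root is among those sources.
\end{itemize}
\end{definition}

All of our results hold for any choice of the blocks and the root.

A \emph{Lyndon word} is a non-empty word that is lexicographically smaller than each of its non-trivial rotations. Every word factors uniquely as a weakly decreasing product of Lyndon words~\cite{CFL}. Consider a monotone sequence $(r_1~s_1), \ldots, (r_\ell~s_\ell)$ in $S_{2d}$ with all $s_i \in A$. For $s \in A$, let $w_s$ be the word formed by those $r_i$ with $s_i = s$, in order. The \emph{hypergraph of the sequence} has a member for each $s$ and each Lyndon factor of $w_s$, consisting of $s$ and the letters of that factor. Let $W_\ell(\mmu; \nnu)$ be the number of such sequences of length $\ell$ whose hypergraph is feasible. We compare these integers with the generating function
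\[
C_N(\mmu; \nnu) = \prod_{i=1}^n \mu_i \prod_{j=1}^k \nu_j \, \sum_{g=0}^\infty \frac{\MH_g(\mmu; \nnu)}{N^{d+2g-2+n+k}}.
\]

\begin{theorem}[Monotone Hurwitz numbers] \label{thm:monotone}
For all $\mmu$ and $\nnu$ and all real $N > d-1$,
\begin{equation} \label{eq:monotone}
C_N(\mmu; \nnu) - C_{N+1}(\mmu; \nnu) = \sum_{\ell=0}^\infty \frac{W_\ell(\mmu; \nnu)}{(N+d)^{d+\ell}}.
\end{equation}
Consequently, with $m = 2g-2+n+k$ and with $B_j$ denoting the Bernoulli polynomials,
\begin{equation} \label{eq:genus}
\MH_g(\mmu; \nnu) = \frac{1}{(d+m) \prod \mu_i \prod \nu_j} \, \sum_{j=0}^{2g} \binom{d+m}{j} B_j(1-d) \, W_{m+1-j}(\mmu; \nnu).
\end{equation}
\end{theorem}

Equation~\eqref{eq:monotone} has no cancellation on its right side. Signs appear only when one extracts a single positive genus, as in equation~\eqref{eq:genus}.

The same condition governs every weighted Hurwitz theory. A \emph{weight} is a function $G$ from $\mathbb{Z}$ to the units of a commutative $\mathbb{Q}$-algebra. Its hypergeometric tau function~\cite{OS, GH} and its \emph{connected correlators} are
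\[
\tau^G = \sum_\lambda s_\lambda(p) \, s_\lambda(q) \prod_{(i,j) \in \lambda} G(j-i) \qquad \text{and} \qquad C^G(\mmu; \nnu) = \prod_{i=1}^n \mu_i \frac{\partial}{\partial p_{\mu_i}} \prod_{j=1}^k \nu_j \frac{\partial}{\partial q_{\nu_j}} \log \tau^G \, \Big|_{p=q=0}.
\]
Here the Schur functions are written in terms of the power sums $p_1, p_2, \ldots$ and $q_1, q_2, \ldots$. Put $G^-(c) = G(c-1)$, and define units $y_1, \ldots, y_{2d}$ recursively by
\begin{equation} \label{eq:newton}
G(i-d) = \prod_{j=0}^{i} y_{j+1}^{\binom{i}{j}} \qquad \text{for } i = 0, 1, \ldots, 2d-1.
\end{equation}
For positive $G$, this says that $\log y_{j+1}$ is the $j$th forward difference of $\log G$ at $-d$. Call a subset of $\{1, \ldots, 2d\}$ \emph{mixed} if it meets both $A$ and the complement of $A$.

\begin{theorem}[Arbitrary weights] \label{thm:weights}
For every weight $G$ and all $\mmu$ and $\nnu$,
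\begin{equation} \label{eq:weights}
C^G(\mmu; \nnu) - C^{G^-}(\mmu; \nnu) = G(-1) \, G(-2) \cdots G(-d) \sum_{\cH} \prod_{K \in \cH} \big( y_{|K|} - 1 \big),
\end{equation}
where the sum is over the feasible hypergraphs all of whose members are mixed.

In particular, suppose that $G$ is real and that $y_2, \ldots, y_{2d} \geq 1$. Form a random hypergraph by including each mixed set $K$ independently with probability $1 - 1/y_{|K|}$. Then
\begin{equation} \label{eq:probability}
C^G(\mmu; \nnu) - C^{G^-}(\mmu; \nnu) = G(0) \, G(1) \cdots G(d-1) \cdot \mathbb{P}(\text{the hypergraph is feasible}).
\end{equation}
\end{theorem}

No genericity is assumed, so partial sums of $\mmu$ and $\nnu$ may coincide.

We give two further applications. The first concerns the connected stationary Gromov--Witten invariants of $\mathbb{CP}^1$ relative to $0$ and $\infty$, or equivalently, double Hurwitz numbers with completed cycles. In the notation of Okounkov and Pandharipande~\cite{OP}, let $\varsigma(z) = e^{z/2} - e^{-z/2}$ and $\zf(\mmu) = |\mathrm{Aut}\, \mmu| \prod \mu_i$. For $b \geq 1$, set
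\[
F_{\mmu, \nnu}(z_1, \ldots, z_b) = \zf(\mmu) \, \zf(\nnu) \sum_{\kappa_1, \ldots, \kappa_b} \big\langle \mmu, \tau_{\kappa_1}(\omega) \cdots \tau_{\kappa_b}(\omega), \nnu \big\rangle^\circ \, \prod_{i=1}^b z_i^{\kappa_i+1}.
\]

\begin{theorem}[Gromov--Witten invariants] \label{thm:gw}
Let $z_1, \ldots, z_b > 0$ have sum $Z$. Form random sets $K_1, \ldots, K_b$ by placing each element of $\{1, \ldots, 2d\}$ in $K_i$ with probability $1 - e^{-z_i}$, all choices being independent. Then
\[
F_{\mmu, \nnu}(z_1, \ldots, z_b) = \frac{e^{dZ}}{\varsigma(Z)} \cdot \mathbb{P}\big( \text{every $K_i$ meets $A$ and $\{K_1, \ldots, K_b\}$ is feasible} \big).
\]
\end{theorem}

The second application concerns the Harish-Chandra--Itzykson--Zuber (HCIZ) integral over $U(N)$. Up to sign and symmetry factors, the numbers $C_N(\mmu; \nnu)$ are the Taylor coefficients of its logarithm in degrees $d \leq N$.

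\begin{theorem}[HCIZ coefficients] \label{thm:hciz}
Let $N \geq d \geq 2$ be integers.
\begin{enumerate}[label=(\roman*)]
\item Replacing two parts of $\mmu$, or two parts of $\nnu$, by their sum does not decrease $C_N(\mmu; \nnu)$.
\item If $a$ is the smallest of all the parts of $\mmu$ and $\nnu$, then
\[
1 - 2^{1-d} - 4(n+k) \, e^{-ad/(8N)} \; \leq \; (d-1) \, \frac{(N-1)!}{(N-d)!} \, C_N(\mmu; \nnu) \; \leq \; \min \Big( 1, \frac{ad}{N} \Big).
\]
\end{enumerate}
\end{theorem}

Thus the normalised coefficient tends to $1$, whatever the profiles, as soon as $ad/N - 8\log(n+k) \to \infty$. It tends to $0$ when $ad/N \to 0$, so the transition is located up to a logarithmic factor.

The paper is organised in the following way.
\begin{itemize}
\item In Section~\ref{sec:background}, we state the known results that we use and compare our formulas with earlier ones.
\item In Section~\ref{sec:hall}, we prove Theorem~\ref{thm:weights} by expanding both sides over chains of potential obstructions to Hall's condition.
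\item In Section~\ref{sec:words}, we deduce Theorem~\ref{thm:monotone} and work through two examples.
\item In Section~\ref{sec:gw}, we deduce Theorem~\ref{thm:gw}.
\item In Section~\ref{sec:hciz}, we use the random hypergraph to prove Theorem~\ref{thm:hciz}.
\end{itemize}

\section{Hurwitz numbers: monotone, weighted, and completed} \label{sec:background}

Both sides of equation~\eqref{eq:weights} depend only on $G(-d), \ldots, G(d-1)$. When $d$ is fixed, we therefore need to specify a weight only on this range.

\subsection*{Content products}

The monotone theory corresponds to the following weight~\cite{GGN, GH}. We include the standard argument in order to fix normalisations.

\begin{proposition} \label{prop:content}
For real $N > d-1$, the series $C_N(\mmu; \nnu)$ converges to $C^G(\mmu; \nnu)$, where $G(c) = \frac{1}{N-c}$.
\end{proposition}

\begin{proof}
The sum of the products of all monotone sequences of length $m$ in $S_d$ is the complete symmetric polynomial $h_m$ in the Jucys--Murphy elements. It acts on the irreducible representation $\lambda$ by the value of $h_m$ at the contents of $\lambda$~\cite{Jucys}. This value is the coefficient of $N^{-d-m}$ in $\prod_{(i,j) \in \lambda} G(j-i)$. By the Frobenius formula, the coefficient of $N^{-d-m} p_{\mmu} q_{\nnu}$ in $\tau^G$ counts the tuples $(\sigma_0, \ldots, \sigma_m)$ with weight $\frac{1}{d!}$, without labels and without the transitivity condition.

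Monotone sequences on disjoint sets have a unique monotone shuffle, so taking the logarithm imposes transitivity. Differentiation supplies the labels. Finally, $C^G(\mmu; \nnu)$ is a polynomial in the quantities $\frac{1}{N-c}$ with $|c| \leq d-1$, so its expansion converges for $N > d-1$.
\end{proof}

\subsection*{Completed cycles}

For a partition $\lambda$, let
\begin{equation} \label{eq:completed}
\mathbf{e}(\lambda, z) = \sum_{i=1}^\infty e^{z(\lambda_i - i + \frac{1}{2})} = \frac{1}{\varsigma(z)} + \varsigma(z) \sum_{(i,j) \in \lambda} e^{z(j-i)}.
\end{equation}
The second equality follows by telescoping along each row.

\begin{theorem}[Gromov--Witten/Hurwitz correspondence~\cite{OP}] \label{thm:op}
With the convention that $\tau_{-2}(\omega) = 1$, the possibly disconnected invariants of $\mathbb{CP}^1$ relative to $0$ and $\infty$ satisfy
\[
\sum_{\kappa_1, \ldots, \kappa_b} \big\langle \mmu, \tau_{\kappa_1}(\omega) \cdots \tau_{\kappa_b}(\omega), \nnu \big\rangle^\bullet \prod_{i=1}^b z_i^{\kappa_i+1} = \sum_{|\lambda| = d} \frac{\chi^\lambda_{\mmu} \, \chi^\lambda_{\nnu}}{\zf(\mmu) \, \zf(\nnu)} \prod_{i=1}^b \mathbf{e}(\lambda, z_i).
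\]
\end{theorem}

\subsection*{The HCIZ integral}

The next result is needed only to interpret Theorem~\ref{thm:hciz}.

\begin{theorem}[HCIZ free energy~\cite{GGN}]
For $N \times N$ diagonal matrices $X$ and $Y$, and $U$ distributed by Haar measure,
\[
\log \int_{U(N)} e^{z \, \mathrm{Tr}(XUYU^{-1})} \, \mathrm{d}U = \sum_{d=1}^N z^d \sum_{\mmu, \nnu \vdash d} (-1)^{n+k} \, \frac{C_N(\mmu; \nnu)}{\zf(\mmu) \, \zf(\nnu)} \prod_{i=1}^n \mathrm{Tr}\, X^{\mu_i} \prod_{j=1}^k \mathrm{Tr}\, Y^{\nu_j} + O(z^{N+1}).
\]
\end{theorem}

Collins and Matsumoto~\cite{CM} obtained uniform estimates for the underlying Weingarten function when $N$ is large compared with $d^{7/4}$. Theorem~\ref{thm:hciz} concerns the connected coefficients and applies down to $N = d$.

\subsection*{Earlier formulas and methods}

There are product formulas for monotone single Hurwitz numbers in genus zero~\cite{GGN0} and for $F_{\mmu, \nnu}$ with $b = 1$~\cite{OP}. In general, connected correlators can be computed by commuting operators on Fock space~\cite{OP, Johnson, SSZ, HKL}, or by extracting coefficients from sums over graphs or cycles~\cite{BDKS1, WY}. There are also expansions over genus $g$ monodromy graphs with weighted edges~\cite{CJM, DK, Hahn}, and a bijective tree formula for classical double Hurwitz numbers in genus zero~\cite{DPS}. As far as we know, the expansion over feasible hypergraphs, and its monotone and Gromov--Witten forms, do not appear in this literature.

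Our proof adapts two known ideas. The first is to expand the logarithm of a determinant over closed walks and then rotate the walks, as in the work of Spitzer~\cite{Spitzer} and Soshnikov~\cite{Soshnikov}. The second is Reineke's solution of the Harder--Narasimhan recursion~\cite{Reineke}, of which Lemma~\ref{lem:cone} is a version for a single graph. When $y_j = 1$ for all $j \geq 3$, the sum in equation~\eqref{eq:weights} reduces to an abelian quiver invariant of the kind studied by Mozgovoy and Reineke~\cite{MR}. Such invariants are known to be related to curve counts on toric surfaces~\cite{RSW}. The additional ingredients here are the factorisation~\eqref{eq:newton}, which accommodates every weight by allowing larger hyperedges, and its realisation by Lyndon words.

\section{Chains and Hall's condition} \label{sec:hall}

Let $V$ be the set of all $n+k$ sources and sinks. For $U \subseteq V$, let $\mu(U)$ be the total size of the sources in $U$, and let $\nu(U)$ be the total size of the sinks in $U$. Define
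\[
\delta(U) = \mu(U) - \nu(U) - \frac{|U|}{|V|} + \begin{cases} 1 & \text{if $U$ contains the root,} \\ 0 & \text{otherwise.} \end{cases}
\]
The function $\delta$ is additive on disjoint unions and vanishes on $\emptyset$ and $V$. On every other subset it is not an integer, and hence not zero.

\begin{definition}
A set $U \subseteq V$ is \emph{deficient} if $\delta(U) < 0$. Equivalently, either $\mu(U) < \nu(U)$, or else $\mu(U) = \nu(U)$ and $U$ is a non-empty set that omits the root. A \emph{deficient chain} is a sequence
\[
\emptyset = U_0 \subsetneq U_1 \subsetneq \cdots \subsetneq U_t = V, \qquad t \geq 1,
\]
in which $U_1, \ldots, U_{t-1}$ are deficient. Given a hypergraph, a set $U \subseteq V$ is \emph{closed} if it contains every source adjacent to one of its sinks.
\end{definition}

We first expand the left side of equation~\eqref{eq:weights} over deficient chains.

\begin{lemma} \label{lem:chains}
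For every weight $G$,
\[
C^G(\mmu; \nnu) - C^{G^-}(\mmu; \nnu) = \sum_{\text{deficient chains}} (-1)^{t-1} \prod_{j=1}^t ~ \prod_{i = \mu(U_{j-1})}^{\mu(U_j) - 1} G\big( i - \nu(U_{j-1}) \big).
\]
\end{lemma}

\begin{proof}
Introduce commuting variables $\xi_v$ for $v \in V$ with $\xi_v^2 = 0$, and write $\xi_S = \prod_{v \in S} \xi_v$. Substitute
\[
p_j = j \sum_{\text{sources $v$ of size $j$}} \xi_v \qquad \text{and} \qquad q_j = j \sum_{\text{sinks $v$ of size $j$}} \xi_v.
\]
Then $C^G(\mmu; \nnu)$ is the coefficient of $\xi_V$ in $\log \tau^G$. From $\sum h_j u^j = \exp \big( \sum p_j u^j / j \big)$, we see that $h_j(p)$ is the sum of $\xi_I$ over the sets $I$ of sources with $\mu(I) = j$. The same holds for $h_j(q)$ and sinks. Moreover, $s_\lambda(p) = 0$ when $|\lambda| > d$.

Choose units $\rho_x$ with $\rho_x = G(x) \rho_{x-1}$. For $x, x' \in \{-d-1, \ldots, -1\}$, define
\begin{equation} \label{eq:matrix}
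T_{x,x'} = \sum_{z \in \mathbb{Z}} h_{z-x}(p) \, h_{z-x'}(q) \, \frac{\rho_z}{\rho_x} = \sum_{\substack{S \subseteq V \\ \mu(S) - \nu(S) = x' - x}} \xi_S \, G(x+1) \, G(x+2) \cdots G(x + \mu(S)).
\end{equation}
Apply the Cauchy--Binet formula to the first expression, writing the selected values of $z$ as $\lambda_i - i$ for $i = 1, \ldots, d+1$. By the Jacobi--Trudi identity, the two minors are $s_\lambda(p)$ and $s_\lambda(q)$. The remaining factor $\prod_i \rho_{\lambda_i - i} / \rho_{-i}$ is the content product of $\lambda$. Hence $\det T = \tau^G$. Let $T'$ be obtained from $T$ by deleting the row and column indexed by $-1$. After shifting the indices by one, the same argument gives $\det T' = \tau^{G^-}$. The bounds $d+1$ and $d$ on the number of rows of $\lambda$ are harmless, since only $|\lambda| \leq d$ contributes.

The terms with $S = \emptyset$ in equation~\eqref{eq:matrix} form the identity matrix, and all other terms are nilpotent. Therefore
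\[
\log \tau^G - \log \tau^{G^-} = \sum_{t \geq 1} \frac{(-1)^{t-1}}{t} \Big[ \mathrm{Tr}\, (T-1)^t - \mathrm{Tr}\, (T'-1)^t \Big].
\]
The coefficient of $\xi_V$ in the bracket is a sum over ordered partitions $(S_1, \ldots, S_t)$ of $V$ into non-empty sets, together with closed walks $x_0, x_1, \ldots, x_t = x_0$ such that
\begin{itemize}
\item $x_j - x_{j-1} = \mu(S_j) - \nu(S_j)$ for each $j$; and
\item the walk stays in $\{-d-1, \ldots, -1\}$ and visits $-1$.
\end{itemize}
Each ordered partition admits exactly one such walk. Indeed, the steps and the maximum $-1$ determine the walk, and the lower bound is automatic because the downward steps have total length at most $d$. The corresponding term is
\begin{equation} \label{eq:walk}
\prod_{j=1}^t G(x_{j-1} + 1) \cdots G(x_{j-1} + \mu(S_j)),
\end{equation}
which is unchanged by cyclic rotation of $(S_1, \ldots, S_t)$.

Put $U_j = S_1 \cup \cdots \cup S_j$. The numbers $\delta(U_0), \ldots, \delta(U_{t-1})$ are distinct, since $\delta$ is non-zero on proper non-empty subsets. So exactly one of the $t$ rotations gives a deficient chain, namely the one that starts where $\delta(U_j)$ is largest. Keeping only this rotation cancels the factor $\frac{1}{t}$. For a deficient chain we have $\mu(U_j) \leq \nu(U_j)$ for all $j$, so the walk attains its maximum at $x_0$. Thus $x_j = -1 + \mu(U_j) - \nu(U_j)$, and~\eqref{eq:walk} becomes the product in the statement.
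\end{proof}

The same chains detect feasibility.

\begin{lemma} \label{lem:cone}
Fix a hypergraph. The sum of $(-1)^{t-1}$ over all deficient chains consisting of closed sets is $1$ if the hypergraph is feasible and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the poset of closed deficient sets, ordered by inclusion. If a set $J$ of sinks violates Definition~\ref{def:feasible}, then $J$ together with its adjacent sources belongs to $\mathcal{P}$. Conversely, the sinks of any $U \in \mathcal{P}$ form a non-empty set that violates Definition~\ref{def:feasible}. So the hypergraph is feasible exactly when $\mathcal{P}$ is empty. In that case only the chain $\emptyset \subsetneq V$ contributes.

Suppose that $\mathcal{P}$ is non-empty. The sum is then one minus the Euler characteristic of the order complex of $\mathcal{P}$, so it suffices to show that this complex is contractible. Choose a closed set $U^*$ that minimises $\delta$, and note that $U^* \in \mathcal{P}$. Unions and intersections of closed sets are closed. Hence, for $U \in \mathcal{P}$,
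\[
\delta(U \cap U^*) = \delta(U) + \delta(U^*) - \delta(U \cup U^*) \leq \delta(U) < 0.
\]
Thus $U \mapsto U \cap U^*$ is an order-preserving map from $\mathcal{P}$ to itself, and $U \supseteq U \cap U^* \subseteq U^*$. Pointwise comparable order-preserving maps induce homotopic maps of order complexes~\cite[Section 1]{Quillen}. The identity is therefore homotopic to a constant map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Equation~\eqref{eq:newton} says that, for any set $E$ with at most $2d-1$ elements,
\begin{equation} \label{eq:subsets}
\prod_{E' \subseteq E} y_{|E'|+1} = G(|E| - d).
\end{equation}
Sorting the non-empty subsets of $A$ by their largest element, we obtain
\begin{equation} \label{eq:prefactor}
\prod_{\emptyset \neq K \subseteq A} y_{|K|} = G(-1) \, G(-2) \cdots G(-d).
\end{equation}

Fix a deficient chain. Call a set $K$ that meets $A$ \emph{allowed} if there is no $j$ for which $K$ meets both a sink in $U_j$ and a source outside $U_j$. Every non-empty subset of $A$ is allowed. The sets of the chain are all closed for a hypergraph $\cH$ of mixed sets exactly when every member of $\cH$ is allowed. Summing $\prod_{K \in \cH} (y_{|K|} - 1)$ over all such $\cH$ gives the product of $y_{|K|}$ over the allowed mixed sets. By Lemma~\ref{lem:cone} and equation~\eqref{eq:prefactor}, the right side of equation~\eqref{eq:weights} is therefore
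\begin{equation} \label{eq:allowed}
\sum_{\text{deficient chains}} (-1)^{t-1} \prod_{K \text{ allowed}} y_{|K|}.
\end{equation}

To evaluate the product, list the elements of $A$ as $\alpha_0, \ldots, \alpha_{d-1}$ in such a way that, for each $j$, the first $\mu(U_j)$ of them make up the sources in $U_j$. Suppose that $\alpha_i$ is the last element of $K \cap A$ in this list, and let $j$ satisfy $\mu(U_{j-1}) \leq i < \mu(U_j)$. Then $K$ meets a source outside $U_{j'}$ exactly when $j' \leq j-1$. So $K$ is allowed exactly when it avoids the sinks in $U_{j-1}$. In other words, $K \setminus \{\alpha_i\}$ is an arbitrary subset of a fixed set of size $i + d - \nu(U_{j-1})$. By equation~\eqref{eq:subsets}, the allowed sets with last element $\alpha_i$ contribute $G(i - \nu(U_{j-1}))$. Hence~\eqref{eq:allowed} is the sum in Lemma~\ref{lem:chains}, which proves equation~\eqref{eq:weights}.

For the chain $\emptyset \subsetneq V$, this calculation shows that the product of $y_{|K|}$ over all $K$ meeting $A$ is $G(0) \cdots G(d-1)$. Dividing the right side of equation~\eqref{eq:weights} by this product turns the term indexed by $\cH$ into
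\[
\prod_{K \in \cH} \Big( 1 - \frac{1}{y_{|K|}} \Big) \prod_{\text{mixed } K \notin \cH} \frac{1}{y_{|K|}}.
\]
This is the probability that the random hypergraph equals $\cH$, and equation~\eqref{eq:probability} follows.
\end{proof}

\section{Monotone sequences and Lyndon words} \label{sec:words}

For the monotone weight, the factors $y_j$ are generating functions for multisets of Lyndon words.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $G(c) = \frac{1}{N-c}$ and $M = N + d > 2d - 1$. By Proposition~\ref{prop:content}, the left side of equation~\eqref{eq:weights} is $C_N - C_{N+1}$.

For $1 \leq j \leq 2d-1$, let $\Lambda_j$ be the product of $(1 - M^{-|w|})^{-1}$ over the Lyndon words $w$ whose set of letters is exactly a given ordered set of size $j$. Lyndon factorisation is a bijection between words and finite multisets of Lyndon words. So for $0 \leq i \leq 2d-1$,
\[
G(i-d) = \frac{1}{M-i} = \frac{1}{M} \sum_{\text{words $w$ on $i$ letters}} M^{-|w|} = \frac{1}{M} \prod_{j=1}^i \Lambda_j^{\binom{i}{j}}.
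\]
All terms are positive and the sum converges, so the products converge too. Comparison with equation~\eqref{eq:newton} gives
\begin{equation} \label{eq:lyndon}
y_1 = \frac{1}{M} \qquad \text{and} \qquad y_{j+1} = \Lambda_j \geq 1 \quad \text{for } 1 \leq j \leq 2d-1.
\end{equation}

A monotone sequence with all $s_i \in A$ is the same as a tuple $(w_{d+1}, \ldots, w_{2d})$, where $w_s$ is a word on the letters $1, \ldots, s-1$. Factor each word and sort the factors by their sets of letters. The sequence then becomes an independent choice, for every set $K$ with $|K| \geq 2$ that meets $A$, of a multiset of Lyndon words with letter set exactly $K \setminus \{\max K\}$. The hypergraph of the sequence consists of those $K$ whose multiset is non-empty.

Weight each letter by $M^{-1}$. The multisets attached to $K$ have total weight $y_{|K|}$, and the non-empty ones have total weight $y_{|K|} - 1$. Subsets of $A$ do not affect feasibility. It follows that
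\[
\sum_{\ell=0}^\infty \frac{W_\ell(\mmu; \nnu)}{M^{d+\ell}} = y_1^d \prod_{\substack{K \subseteq A \\ |K| \geq 2}} y_{|K|} \, \sum_{\cH} \prod_{K \in \cH} \big( y_{|K|} - 1 \big),
\]
where $\cH$ runs over the feasible hypergraphs of mixed sets. Equations~\eqref{eq:prefactor} and~\eqref{eq:weights} now give equation~\eqref{eq:monotone}.

The left side of equation~\eqref{eq:monotone} is $O(N^{-d-n-k+1})$, so $W_\ell = 0$ for $\ell < n+k-1$. Expand both sides in powers of $\frac{1}{N}$ and apply the formal Borel transform $N^{-j-1} \mapsto x^j / j!$, which sends $(N+c)^{-j-1}$ to $e^{-cx} x^j / j!$. After multiplication by $\frac{x}{1 - e^{-x}}$, the result is
\[
\prod \mu_i \prod \nu_j \, \sum_{g=0}^\infty \MH_g(\mmu; \nnu) \, \frac{x^{d+m}}{(d+m-1)!} = \frac{x \, e^{(1-d)x}}{e^x - 1} \sum_{\ell \geq n+k-1} W_\ell(\mmu; \nnu) \, \frac{x^{d+\ell-1}}{(d+\ell-1)!}.
\]
The first factor on the right is $\sum_j B_j(1-d) \, x^j / j!$. Comparing coefficients of $x^{d+m}$ gives equation~\eqref{eq:genus}.
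\end{proof}

\begin{example}
Let $\mmu = (ak)$ and $\nnu = (a, \ldots, a)$. There is only one source, so a sequence is feasible exactly when every sink contains some $r_i$. Choosing the $r_i$ and the $s_i$ separately gives $W_k = a^k \, k! \binom{ak+k-1}{k}$. Equation~\eqref{eq:genus} then yields
\[
\frac{1}{k!} \, \MH_0(\mmu; \nnu) = \frac{1}{ak^2} \binom{ak+k-2}{k-1},
\]
in agreement with the value that Do and Karev obtained by Lagrange inversion~\cite{DK}.
\end{example}

\begin{example}
Let $\mmu = \nnu = (1,1)$, with root $\{4\}$. Feasibility requires $\{4\}$ to be adjacent to both sinks and $\{3\}$ to be adjacent to at least one. So $w_4$ must contain both $1$ and $2$, and either $w_3$ is non-empty or $w_4$ has a letter $3$ somewhere after a smaller letter. Counting gives $W_3 = 8$, $W_4 = 60$ and $W_5 = 292$. Since $B_1(-1) = -\frac{3}{2}$ and $B_2(-1) = \frac{13}{6}$, we find
\[
\MH_0 = \tfrac{1}{4} \cdot 8 = 2 \qquad \text{and} \qquad \MH_1 = \tfrac{1}{6} \, (292 - 540 + 260) = 2.
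\]
This matches the definition, since in each genus there is one tuple in $S_2$ and it has four labellings.
\end{example}

\begin{remark}
Our proof of Theorem~\ref{thm:monotone} is not bijective. We do not know a direct construction that turns transitive factorisations in $S_d$ into feasible sequences in $S_{2d}$.
\end{remark}

\section{Gromov--Witten invariants and random networks} \label{sec:gw}

Completed cycles arise from weights that are infinitesimally close to $1$.

\begin{proof}[Proof of Theorem~\ref{thm:gw}]
Work over $\mathbb{R}[\varepsilon_1, \ldots, \varepsilon_b] / (\varepsilon_1^2, \ldots, \varepsilon_b^2)$ and take
\[
G(c) = \exp \bigg( \sum_{i=1}^b \varepsilon_i \, \varsigma(z_i) \, e^{cz_i} \bigg).
\]
Let $\varepsilon_i$ mark the presence of the $i$th insertion. By Theorem~\ref{thm:op} and equation~\eqref{eq:completed}, the disconnected invariants have generating function
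\[
\sum_\lambda s_\lambda(p) \, s_\lambda(q) \prod_{i=1}^b \big( 1 + \varepsilon_i \, \mathbf{e}(\lambda, z_i) \big) = \exp \bigg( \sum_{i=1}^b \frac{\varepsilon_i}{\varsigma(z_i)} \bigg) \, \tau^G.
\]
Its logarithm generates the connected invariants, and the exponential factor contributes only in degree zero. So $F_{\mmu, \nnu}$ is the coefficient of $\varepsilon_1 \cdots \varepsilon_b$ in $C^G(\mmu; \nnu)$. Passing from $G$ to $G^-$ multiplies each $\varepsilon_i$ by $e^{-z_i}$. The coefficient of $\varepsilon_1 \cdots \varepsilon_b$ on the left side of equation~\eqref{eq:weights} is thus $(1 - e^{-Z}) \, F_{\mmu, \nnu}$.

By the binomial theorem, equation~\eqref{eq:newton} is solved by $y_{|K|} = \prod_{i} \big( 1 + \varepsilon_i \, \gamma_i(K) \big)$, where
\[
\gamma_i(K) = \varsigma(z_i) \, e^{-dz_i} (e^{z_i} - 1)^{|K|-1} = e^{(d - \frac{1}{2}) z_i} \, (1 - e^{-z_i})^{|K|} \, e^{-(2d - |K|) z_i}.
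\]
The last expression equals $e^{(d - \frac{1}{2}) z_i} \, \mathbb{P}(K_i = K)$. For a hypergraph $\cH$ of mixed sets, consider the coefficient of $\varepsilon_1 \cdots \varepsilon_b$ in
\[
\prod_{\emptyset \neq K \subseteq A} y_{|K|} \prod_{K \in \cH} \big( y_{|K|} - 1 \big).
\]
It is the sum of $\gamma_1(K_1) \cdots \gamma_b(K_b)$ over the tuples of sets meeting $A$ whose mixed entries are exactly the members of $\cH$, with repetitions permitted. Summing over feasible $\cH$ and using equations~\eqref{eq:prefactor} and~\eqref{eq:weights}, we obtain
\[
(1 - e^{-Z}) \, F_{\mmu, \nnu} = e^{(d - \frac{1}{2}) Z} \, \mathbb{P}\big( \text{every $K_i$ meets $A$ and $\{K_1, \ldots, K_b\}$ is feasible} \big).
\]
Since $1 - e^{-Z} = e^{-Z/2} \varsigma(Z)$, the theorem follows.
\end{proof}

The event in Theorem~\ref{thm:gw} depends only on which blocks each $K_i$ meets. So regard the insertions as $b$ relays, and link relay $i$ to the block $v$ when $K_i$ meets $v$. This happens with probability $1 - e^{-|v| z_i}$, independently for all pairs. The theorem becomes
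\begin{equation} \label{eq:network}
F_{\mmu, \nnu}(z_1, \ldots, z_b) = \frac{e^{-dZ}}{\varsigma(Z)} \sum_{\text{networks}} ~ \prod_{\text{links } (v,i)} \big( e^{|v| z_i} - 1 \big).
\end{equation}
The sum is over the networks in which every relay is linked to a source and the relation of sharing a relay satisfies the inequalities of Definition~\ref{def:feasible}. It is finite, and its index set does not depend on the genus.

\begin{remark}
For $b = 1$, the only network links the relay to every block, and we recover the one-point formula $F_{\mmu, \nnu}(z) = \prod \varsigma(\mu_i z) \prod \varsigma(\nu_j z) / \varsigma(z)$ of~\cite{OP}. For general $b$, the set of networks depends only on the signs of the numbers $\mu(U) - \nu(U)$. So equation~\eqref{eq:network} exhibits the known chamber structure~\cite{Johnson, SSZ} directly, and it remains valid on the walls.
\end{remark}

\section{The HCIZ coefficients at finite $N$} \label{sec:hciz}

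Let $P_N$ be the probability in equation~\eqref{eq:probability} for the weight $G(c) = \frac{1}{N-c}$, where $N \geq d \geq 2$. By equation~\eqref{eq:lyndon}, this is a genuine probability. We first estimate it.

\begin{lemma} \label{lem:estimate}
If $a$ is the smallest of all the parts of $\mmu$ and $\nnu$, then
\[
1 - 4(n+k) \, e^{-ad/(4N)} \leq P_N \leq \frac{ad}{N}.
\]
\end{lemma}

\begin{proof}
Let $R(\alpha, \beta)$ be the probability that no member of the random hypergraph meets both a given set of $\alpha$ elements of $A$ and a given set of $\beta$ elements outside $A$. By equation~\eqref{eq:subsets}, the product of $y_{|K|}$ over the non-empty subsets of a set of size $j$ is $Y(j) = \prod_{i=0}^{j-1} G(i-d)$. Writing $\theta = N - d + 1 \geq 1$, inclusion--exclusion gives
\[
R(\alpha, \beta) = \frac{Y(2d - \alpha) \, Y(2d - \beta)}{Y(2d) \, Y(2d - \alpha - \beta)} = \prod_{c=0}^{\alpha-1} \Big( 1 - \frac{\beta}{\theta + \beta + c} \Big).
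\]
The middle expression shows that $R$ is symmetric. In a feasible hypergraph, every block is adjacent to some other block. Applying this to a block of size $a$ gives $P_N \leq 1 - R(a,d) \leq ad/N$.

For the lower bound, recall that an infeasible hypergraph has a closed deficient set. A deficient set $U$ is closed with probability $R(d - \mu(U), \nu(U))$. Let $\alpha \leq \beta$ be these two arguments in increasing order. Since $\mu(U) \leq \nu(U)$, we have $\alpha + \beta \geq d$ and hence $\beta \geq \frac{d}{2}$. For $0 \leq c < \alpha$, it follows that
\[
\frac{\beta}{\theta + \beta + c} \geq \frac{\beta}{\theta - 1 + 2\beta} \geq \frac{d}{2N}, \qquad \text{and so} \qquad R(\alpha, \beta) \leq e^{-\alpha d/(2N)}.
\]
Put $S = U$ if $\alpha = \nu(U)$, and put $S = V \setminus U$ otherwise. In either case $S$ is non-empty, and both $\mu(S)$ and $\nu(S)$ are at most $\alpha$. Thus $a|S| \leq 2\alpha$, and $U$ is closed with probability at most $\eta^{|S|}$, where $\eta = e^{-ad/(4N)}$. Each $S$ arises from at most two sets $U$, so
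\[
1 - P_N \leq 2 \big( (1 + \eta)^{n+k} - 1 \big) \leq 2 \big( e^{(n+k)\eta} - 1 \big).
\]
If $(n+k)\eta \leq 1$, this is at most $4(n+k)\eta$. Otherwise the claimed lower bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hciz}]
Equation~\eqref{eq:probability} reads $C_N - C_{N+1} = \frac{(N-d)!}{N!} \, P_N$. Since $C_N \to 0$ as $N \to \infty$, we have
\begin{equation} \label{eq:sum}
C_N(\mmu; \nnu) = \sum_{L = N}^\infty \frac{(L-d)!}{L!} \, P_L.
\end{equation}

The law of the random hypergraph depends only on $L$ and $d$. Merge two sources or two sinks, and let the new root be the block containing the old root. A closed deficient set for the merged blocks is also a closed deficient set for the original blocks, once the merged block is split again. So a feasible hypergraph stays feasible under merging. Hence no $P_L$ decreases, which proves (i).

For (ii), telescoping gives
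\[
Q_N := \sum_{L=N}^\infty \frac{(L-d)!}{L!} = \frac{1}{d-1} \, \frac{(N-d)!}{(N-1)!}.
\]
By equation~\eqref{eq:sum}, the normalised coefficient $C_N / Q_N$ is a weighted average of the probabilities $P_L$ with $L \geq N$. The upper bound follows from Lemma~\ref{lem:estimate}. The terms with $L \geq 2N$ have total weight
\[
\frac{Q_{2N}}{Q_N} = \prod_{i=1}^{d-1} \frac{N-i}{2N-i} \leq 2^{1-d}.
\]
For the remaining terms, Lemma~\ref{lem:estimate} gives $1 - P_L \leq 4(n+k) \, e^{-ad/(8N)}$. This proves the lower bound.
\end{proof}

\end{document}
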